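\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\mre}{Re}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\TT{\mathbb T}
\def\EE{\mathbb E}
\def\veps{\varepsilon}

\title[Partial sums of Dirichlet series]{Norms of partial sum operators for Dirichlet series and random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30B50. Secondary 11K65, 11M06, 30H10.}

\begin{document}

\begin{abstract}
Saksman and Seip asked for the precise growth of the norm of the partial sum operator $S_N$ on the Hardy space of Dirichlet series $\HH^p$ when $p\leq1$. For $0<p<1$ we prove that
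\[\log\|S_N\|_p\leq\Big(\frac12\log\frac1p+o(1)\Big)\frac{\log N}{\log\log N},\]
and that the constant is optimal up to a factor $1.63$. We show that equality holds if the Riemann zeta function has no zeros, and has the growth conjectured by Montgomery, in some half-plane $\mre s>\sigma_0$ with $\sigma_0<1$. The main tool is an embedding inequality along a segment of the Kronecker flow. For Rademacher random multiplicative functions we find the corresponding constant unconditionally, for every $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A theorem of Helson \cite{Helson59} on conjugate series implies that the partial sums of a Dirichlet series are uniformly bounded in $L^p$ mean when $1<p<\infty$ (see also \cite{AOS14}). This paper concerns two settings in which they are not.

For $0<p<\infty$, the Hardy space $\HH^p$ is the completion of the Dirichlet polynomials $f(s)=\sum_n a_nn^{-s}$ with respect to
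\[\|f\|_p:=\lim_{T\to\infty}\Big(\frac1{2T}\int_{-T}^T|f(it)|^p\,dt\Big)^{1/p}.\]
We refer to \cite{Bayart02,BBSS19} for its basic properties. Set $S_xf(s)=\sum_{n\leq x}a_nn^{-s}$, and let $\|S_x\|_p$ be the supremum of $\|S_xf\|_p/\|f\|_p$ over non-zero Dirichlet polynomials. Saksman and Seip \cite[Problem~4.5]{SS16} asked for the precise asymptotic growth of $\|S_N\|_p$ for $p\leq1$ and for $p=\infty$.

We consider the range $0<p<1$, where the natural scale is
\[\LL(N):=\frac{\log N}{\log\log N}.\]
Bondarenko, Brevig, Saksman and Seip \cite{BBSS19} proved that $\log\|S_N\|_p\asymp\LL(N)$, with constants which depend on $p$ and do not match. Their lower bound comes from extracting a single coefficient. It involves the best constant in the inequality $|\phi'(0)|\leq C\|\phi\|_{H^p(\TT)}$, whose logarithm they found to be
\[c(p):=\frac12\log\frac2p+\Big(\frac1p-\frac12\Big)\log\Big(1-\frac p2\Big).\]
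Our first result is unconditional.

\begin{thm}\label{thm:uncond}
Fix $0<p<1$. As $N\to\infty$,
\[c(p)+o(1)\leq\frac{\log\|S_N\|_p}{\LL(N)}\leq\frac12\log\frac1p+o(1).\]
\end{thm}

Along a subsequence of $N$, the lower bound follows from the coefficient estimates of \cite{BBSS19}. What we add to it is the passage to every $N$. The two constants are close. Indeed, $c(1)=0$ and $-pc'(p)=1+p^{-1}\log(1-p/2)$ lies between $1-\log2$ and $1/2$. Hence their ratio is at most $1/(2-2\log2)<1.63$, while their difference increases to $(1-\log 2)/2<0.154$ as $p\to0$.

Our main purpose is to decide which of the two constants is the correct one. This turns out to be connected with very short exponential sums over the primes, which we denote by $\ell$. For a finite set $P$ of primes, put
\[E(P,T,\veps):=\Big\{t\in[-T,T]\,:\,\Big|\sum_{\ell\in P}\ell^{-it}\Big|>\veps\,\#P\Big\}.\]

\begin{defn}
A number $A>1$ is \emph{admissible} if the following holds for every fixed $\veps>0$. When $P$ is the set of primes in $(y,2y]$ and $y=(\log T)^A$, the measure of $E(P,T,\veps)$ is at most $T^{o(1)}$ as $T\to\infty$.
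\end{defn}

\begin{thm}\label{thm:main}
Fix $0<p<1$. If $A$ is admissible, then
\[\liminf_{N\to\infty}\frac{\log\|S_N\|_p}{\LL(N)}\geq\frac1{2A}\log\frac1p.\]
\end{thm}

Montgomery \cite{Montgomery77} conjectured that the maximal order of $\log|\zeta(\sigma+it)|$, for fixed $1/2<\sigma<1$, is $(\log t)^{1-\sigma}(\log\log t)^{-\sigma}$. In a zero-free half-plane, a weak form of this makes every $A>1$ admissible.

\begin{cor}\label{cor:main}
Suppose that, for some $1/2<\sigma_0<1$, the zeta function has no zeros in the half-plane $\sigma>\sigma_0$ and satisfies $\log|\zeta(\sigma+it)|\leq C(\log|t|)^{1-\sigma_0}$ there for $|t|\geq3$. Then
\[\|S_N\|_p=\exp\Big(\Big(\frac12\log\frac1p+o(1)\Big)\frac{\log N}{\log\log N}\Big)\]
for every fixed $0<p<1$.
\end{cor}

Under this hypothesis, partial sums are thus larger than single coefficients by a factor exponential in $\LL(N)$. We have not been able to remove the hypothesis, so our determination of the exact constant for $\HH^p$ is conditional. The Riemann hypothesis makes every $A>2$ admissible, and the zero-free half-plane $\sigma>7/8$ announced in \cite{OpenAI26} does so for every $A>8$. Neither range is enough to improve on Theorem~\ref{thm:uncond}.

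The $\HH^p$ norm is the $L^p$ norm of a sum of Steinhaus random multiplicative functions. For the Rademacher model we can answer the same question without any hypothesis. Let the $X(\ell)$ be independent random signs, and set $X(n)=\prod_{\ell\mid n}X(\ell)$ for square-free $n$. Let $R_x$ be the orthogonal projection onto the span of those $X(n)$ with $n\leq x$.

\begin{thm}\label{thm:rad}
Fix $1<p<\infty$. As $N\to\infty$,
\[\|R_N\|_{L^p\to L^p}=\exp\Big(\Big(\frac12|\log(p-1)|+o(1)\Big)\frac{\log N}{\log\log N}\Big).\]
\end{thm}

In particular, the analogue of Helson's theorem holds in this model only for $p=2$.

The upper bounds in Theorem~\ref{thm:uncond} and Theorem~\ref{thm:rad} come from hypercontractivity. In this respect they are related to the comparison of different $p$-norms of Dirichlet polynomials by Defant and P\'erez \cite{DP17}. The difficulty in Theorem~\ref{thm:main} is that the same exponent appears on both sides. We start from a function whose $\HH^1$ norm is much larger than its $\HH^p$ norm. Restricting its coefficients to a short interval amounts to averaging it along the Kronecker flow. For the right length of the interval, the average is spread over the polytorus and its $\HH^p$ norm is essentially the $\HH^1$ norm we began with.

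\subsection*{Organization} There are four further sections.
\begin{itemize}
\item Section~\ref{sec:upper} recalls the Bohr lift and proves the upper bound in Theorem~\ref{thm:uncond}.
\item Section~\ref{sec:short} relates $S_N$ to sums over short intervals and completes the proof of Theorem~\ref{thm:uncond}.
\item Section~\ref{sec:flow} contains the embedding inequality (Lemma~\ref{lem:embedding}), followed by the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.
\item Section~\ref{sec:rad} treats the Rademacher model.
\end{itemize}

\subsection*{Notation} We write $s=\sigma+it$, we let $\omega(n)$ be the number of distinct prime factors of $n$, and $|E|$ is the Lebesgue measure of $E$. Implied constants and $o(\cdot)$ terms may depend on parameters which have been fixed. We shall use twice the consequence of Stirling's formula that
\begin{equation}\label{eq:stirling}
\binom mk=\Big(\frac{em}k\Big)^ke^{o(k)}\qquad\text{if }k\to\infty\text{ and }k/m\to0.
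\end{equation}

\section{Hypercontractivity and the upper bound}\label{sec:upper}
The Bohr lift of a Dirichlet polynomial $f$ is the polynomial $F$ obtained on replacing each $\ell^{-s}$ by an independent variable $z_\ell$. By Kronecker's theorem, $\|f\|_p$ equals the norm $\|F\|_p$ of $F$ in $L^p(\nu)$, where $\nu$ is the Haar probability measure of the polytorus (see \cite{Bayart02,BBSS19}).

We need the following case of a theorem of Weissler \cite{Weissler80}. If $0<p<1$ and $0\leq\rho\leq\sqrt p$, then
\begin{equation}\label{eq:weissler}
\|\phi(\rho\,\cdot)\|_{H^1(\TT)}\leq\|\phi\|_{H^p(\TT)}
\end{equation}
for every polynomial $\phi$ in one variable. We extend it to several variables by Bayart's method \cite{Bayart02}, accepting a loss at the small primes. Write $f_\sigma(s)=f(s+\sigma)$.

\begin{lem}\label{lem:translate}
Let $0<p<1$ and $y>1$, and define $\sigma>0$ by $y^{-\sigma}=\sqrt p$. Every Dirichlet polynomial satisfies
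\[\|f_\sigma\|_1\leq(1-4^{-\sigma})^{-\pi(y)/p}\|f\|_p.\]
\end{lem}

\begin{proof}
Let $T_\ell$ be the dilation of the variable $z_\ell$ by $\ell^{-\sigma}$, and let $K_\ell$ be its norm from $H^p(\TT)$ to $H^1(\TT)$. By \eqref{eq:weissler} we have $K_\ell\leq1$ for $\ell\geq y$. For the other primes, the classical estimate $|\phi(z)|\leq(1-|z|^2)^{-1/p}\|\phi\|_{H^p(\TT)}$ gives $K_\ell\leq(1-4^{-\sigma})^{-1/p}$.

It remains to see that these norms multiply, which we do by induction on the number of variables. Write the variables as $(z',z_\ell)$. Let $T'$ be the product of the dilations in $z'$, and let $K'$ be the product of their norms. By Minkowski's inequality with exponent $1/p$,
\begin{align*}
\iint|T_\ell T'F|\,d\nu(z_\ell)\,d\nu(z')
&\leq K_\ell\int\Big(\int|T'F|^p\,d\nu(z_\ell)\Big)^{1/p}d\nu(z')\\
&\leq K_\ell\Big(\int\Big(\int|T'F|\,d\nu(z')\Big)^pd\nu(z_\ell)\Big)^{1/p}\leq K_\ell K'\|F\|_p.\qedhere
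\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond} --- the upper bound]
We apply Lemma~\ref{lem:translate} with $y=\LL(N)$, so that $\sigma=\log(1/p)/(2\log y)$. Since $\pi(y)\log\log y=o(y)$, we get
\[\|f_\sigma\|_1\leq e^{o(\LL(N))}\|f\|_p.\]
Summation by parts gives
\[S_Nf=N^\sigma S_Nf_\sigma-\sum_{n<N}\big((n+1)^\sigma-n^\sigma\big)S_nf_\sigma.\]
It is known that $\|S_n\|_1\ll\log(2n)$; a slightly stronger estimate is proved in \cite{BBSS19}. Consequently,
\[\|S_Nf\|_p\leq\|S_Nf\|_1\ll N^\sigma(\log N)\,e^{o(\LL(N))}\|f\|_p.\]
As $\sigma\log N\sim\frac12\log(1/p)\,\LL(N)$, this is the required estimate.
\end{proof}

\section{Sums over short intervals}\label{sec:short}
For an interval $I$, put $S_If(s)=\sum_{n\in I}a_nn^{-s}$. Both of our lower bounds for $\|S_N\|_p$ are obtained through these operators.

\begin{lem}\label{lem:windows}
Let $0<p<1$, $N\geq3$ and $T\geq2$. The integers $1\leq n\leq N/(2T)$ can be covered by at most $3T\log N$ intervals $I=(x',x]$, each satisfying
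\[\log(x/x')\leq1/T\qquad\text{and}\qquad\|S_I\|_p\leq2^{1/p}\|S_N\|_p.\]
\end{lem}

\begin{proof}
For a positive integer $d$, multiplication by $d^{-s}$ is an isometry, and $S_N(d^{-s}f)=d^{-s}S_{N/d}f$. Hence $\|S_{N/d}\|_p\leq\|S_N\|_p$. Define $d_0=\lceil T\rceil$ and $d_{j+1}=d_j+\lfloor d_j/T\rfloor$. Then
\[1+\frac1{2T}\leq\frac{d_{j+1}}{d_j}\leq1+\frac1T,\]
so $d_J>N$ for $J=\lfloor3T\log N\rfloor$. The intervals $(N/d_{j+1},N/d_j]$ with $0\leq j<J$ have the stated properties, since $\|\cdot\|_p^p$ is subadditive.
\end{proof}

To isolate a single coefficient in such an interval, we need small primes whose logarithms satisfy no good approximate relation.

\begin{lem}\label{lem:dissociated}
Fix a positive integer $D$. For large $k$ there are distinct primes $\ell_1,\ldots,\ell_k\leq k(\log k)^3$ and a number $T=\exp(o(k\log k))$, with $T\geq2$, such that
\[\Big|\sum_{j=1}^ke_j\log\ell_j\Big|>\frac1T\]
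for every non-zero $e\in\{-D,\ldots,D\}^k$.
\end{lem}

\begin{proof}
Let $y=k(\log k)^3$ and $B=\lceil\log k\rceil$. For large $k$ there are $k$ disjoint sets, each consisting of $B$ primes not exceeding $y$. Choose $\ell_j$ uniformly at random from the $j$th set, independently for different $j$. Let $r$ be the least integer with $B^r>(2D+1)^k$, and put $T=3y^{Dr}$. Since $r=o(k)$, we have $\log T=o(k\log k)$.

We use that $|\log(a/b)|\geq1/\max(a,b)$ for distinct positive integers $a$ and $b$. If $e$ has at most $r$ non-zero entries, this shows that the sum has modulus at least $y^{-Dr}=3/T$. Otherwise, select $r$ indices with $e_j\neq0$ and fix the primes at all other indices. The $B^r$ possible values of the sum are then at mutual distance at least $3/T$, so at most one of them lies in $[-1/T,1/T]$. The probability that the inequality fails for some $e$ is therefore at most $(2D+1)^kB^{-r}<1$.
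\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond} --- the lower bound]
Fix $0<\veps<1$. As in \cite{BBSS19}, consider
\[\big(\sqrt{1-p/2}+z\sqrt{p/2}\big)^{2/p}.\]
This function is analytic in the closed unit disc, it has norm $1$ in $H^p(\TT)$, and its derivative at the origin is $e^{c(p)}$. Hence there is a polynomial $\phi$, of degree $D$ say, with $\|\phi\|_{H^p(\TT)}=1$ and $|\phi'(0)|\geq e^{c(p)-\veps}$.

Take $k=\lfloor(1-\veps)\LL(N)\rfloor$ in Lemma~\ref{lem:dissociated} and set $f(s)=\prod_{j\leq k}\phi(\ell_j^{-s})$, so that $\|f\|_p=1$. For large $N$, the integer $n=\ell_1\cdots\ell_k$ is at most $N/(2T)$. It therefore belongs to one of the intervals $I$ of Lemma~\ref{lem:windows}. By Lemma~\ref{lem:dissociated}, no other integer in $I$ carries a non-zero coefficient of $f$. Thus $S_If=\phi'(0)^kn^{-s}$, and
\[2^{1/p}\|S_N\|_p\geq e^{(c(p)-\veps)k}.\]
We let $N\to\infty$ and then $\veps\to0$.
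\end{proof}

\section{Averaging along the Kronecker flow}\label{sec:flow}
\subsection{An embedding inequality}
Let $P$ be a set of $m$ primes. For $0<b<1$, consider the curve
\[\gamma(t)=(b\ell^{-it})_{\ell\in P}\]
in the polydisc. Evaluation at one of its points has norm $(1-b^2)^{-m/p}$ on $H^p(\TT^m)$, which is about $\exp(mb^2/p)$. The next lemma shows that almost all of this loss disappears for a function which is large along a segment of length slightly more than $\exp(mb^2)$, provided that the curve rarely comes back near its starting point. The splitting of the mixture in the proof is borrowed from the soft covering arguments of information theory \cite{HV93,Wyner75}.

\begin{lem}\label{lem:embedding}
Let $p>0$, $0<\veps\leq1$ and $0<b\leq1/2$. Suppose that
\begin{equation}\label{eq:rare}
|E(P,T,\veps)|\leq Te^{-(1+\veps)mb^2}.
\end{equation}
Then every polynomial $G$ in the variables $(z_\ell)_{\ell\in P}$ satisfies
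\[\min_{0\leq t\leq T}|G(\gamma(t))|\leq\exp\Big(\frac{2\veps mb^2}p+C\,\frac{1+mb^4}{\veps p}\Big)\|G\|_p,\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Write $E=E(P,T,\veps)$. The Poisson kernel at $\gamma(t)$ and its average are
\[K_t(z)=\prod_{\ell\in P}\frac{1-b^2}{|1-b\ell^{it}z_\ell|^2},\qquad K(z)=\frac1T\int_0^TK_t(z)\,dt.\]
Put $r=\veps p/(1+\veps)$. Since $|G|^r$ is subharmonic in each variable, $|G(\gamma(t))|^r\leq\int|G|^rK_t\,d\nu$. We average over $t$ and use H\"older's inequality with exponents $(1+\veps)/\veps$ and $1+\veps$. This gives
\begin{equation}\label{eq:holder}
\min_{0\leq t\leq T}|G(\gamma(t))|\leq\|G\|_p\Big(\int K^{1+\veps}\,d\nu\Big)^{1/(\veps p)}.
\end{equation}

We need two computations, in which the implied constants are absolute. Parseval's identity for $(1-bz)^{-1-\veps}$ shows that
\begin{align}
\int K_t^{1+\veps}\,d\nu&=\Big((1-b^2)^{1+\veps}\big(1+(1+\veps)^2b^2+O(b^4)\big)\Big)^m\notag\\
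&=\exp\big(\veps(1+\veps)mb^2+O(mb^4)\big),\label{eq:single}
\end{align}
and this integral does not depend on $t$. The semigroup property of the Poisson kernel shows that
\begin{equation}\label{eq:pair}
\int K_tK_u\,d\nu=\prod_{\ell\in P}\frac{1-b^4}{|1-b^2\ell^{-i(t-u)}|^2}=\exp\Big(2b^2\mre\sum_{\ell\in P}\ell^{-i(t-u)}+O(mb^4)\Big).
\end{equation}

Fix $t\in[0,T]$ and write $K=U+V$. Here $U$ is the part of $T^{-1}\int_0^TK_u\,du$ for which $t-u\in E$, and $V$ is the rest. Minkowski's inequality gives $\|U\|_{1+\veps}\leq(|E|/T)\|K_t\|_{1+\veps}$. By H\"older's inequality, \eqref{eq:single} and \eqref{eq:rare},
\[\int K_tU^\veps\,d\nu\leq\|K_t\|_{1+\veps}\|U\|_{1+\veps}^\veps\leq\Big(\frac{|E|}T\Big)^\veps\int K_t^{1+\veps}\,d\nu\leq e^{O(mb^4)}.\]
Since $K_t\,d\nu$ is a probability measure, Jensen's inequality and \eqref{eq:pair} give
\[\int K_tV^\veps\,d\nu\leq\Big(\int K_tV\,d\nu\Big)^\veps\leq\exp\big(2\veps^2mb^2+O(mb^4)\big).\]
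Now $K^\veps\leq U^\veps+V^\veps$. Adding the two estimates and averaging over $t$, we find that
\[\int K^{1+\veps}\,d\nu\leq2\exp\big(2\veps^2mb^2+O(mb^4)\big).\]
The lemma follows on inserting this in \eqref{eq:holder}.
\end{proof}

\subsection{The lower bound}
Our test function is a product of many factors close to $1$. Such factors are nearly extremal in \eqref{eq:weissler}. The coefficients are non-negative, so a sum over a short interval has no cancellation along $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\veps<1$ and set
\[k=\Big\lfloor\frac{1-\veps}A\,\LL(N)\Big\rfloor,\qquad T=e^{(1/2+\veps)k},\qquad y=(\log T)^A.\]
Let $P$ be the set of primes in $(y,2y]$, let $m=\#P$, and let $Q$ be the product of the primes in $P$. Since $A>1$, the prime number theorem shows that $k/m\to0$. Define $a,b>0$ by
\[ma^2=\frac{2k}p,\qquad mb^2=\frac k2.\]
Both tend to $0$, and $mab=k/\sqrt p$. We consider
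\[f(s)=\prod_{\ell\in P}(1+a\ell^{-s})=\sum_{n\mid Q}a^{\omega(n)}n^{-s}.\]
Parseval's identity for $(1+az)^{p/2}$ gives $\|1+az\|_{H^p(\TT)}^p=1+p^2a^2/4+O(a^4)$. Hence
\begin{equation}\label{eq:fnorm}
\log\|f\|_p=\frac p4\,ma^2+O(ma^4)=\frac k2+o(k).
\end{equation}

The $\binom mk$ divisors of $Q$ with exactly $k$ prime factors are at most $(2y)^k=N^{1-\veps+o(1)}$. This is less than $N/(2T)$ for large $N$. Thus one of the intervals $I$ of Lemma~\ref{lem:windows} contains at least $\binom mk/(3T\log N)$ of them. If $G$ is the Bohr lift of $S_If$, then
\[G(\gamma(t))=\sum_{n\in I,\ n\mid Q}(ab)^{\omega(n)}n^{-it}.\]
For $0\leq t\leq T$, the numbers $t\log n$ with $n\in I$ lie in an interval of length at most $1$. The modulus of the sum is therefore at least $\cos(1/2)>1/2$ times the sum of its coefficients. Keeping only the terms with $\omega(n)=k$ and using \eqref{eq:stirling}, we obtain
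\begin{equation}\label{eq:large}
\min_{0\leq t\leq T}|G(\gamma(t))|\geq\frac{(ab)^k}{6T\log N}\binom mk=p^{-k/2}\exp\Big(\frac k2-\veps k+o(k)\Big).
\end{equation}

With our choice of parameters, \eqref{eq:rare} reads $|E(P,T,\veps)|\leq e^{\veps k/2}$. This holds for large $N$ because $A$ is admissible. Since $mb^4=o(k)$, Lemma~\ref{lem:embedding} and \eqref{eq:large} yield
\[\|S_If\|_p\geq p^{-k/2}\exp\Big(\frac k2-\veps k-\frac{\veps k}p+o(k)\Big).\]
Together with \eqref{eq:fnorm} and Lemma~\ref{lem:windows}, this shows that
\[\liminf_{N\to\infty}\frac{\log\|S_N\|_p}{\LL(N)}\geq\frac{1-\veps}A\Big(\frac12\log\frac1p-\veps-\frac\veps p\Big).\]
It remains to let $\veps\to0$.
\end{proof}

\subsection{Admissible exponents}
The link with the zeta function is a standard contour shift.

\begin{lem}\label{lem:zeta}
Let $1/2\leq\sigma_0<1$ and $\theta\geq1-\sigma_0$. Suppose that $\zeta$ has no zeros in the half-plane $\sigma>\sigma_0$, and that $\log|\zeta(\sigma+it)|\leq C(\log|t|)^\theta$ there for $|t|\geq3$. Then every $A>\theta/(1-\sigma_0)$ is admissible.
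\end{lem}

\begin{proof}
Choose $\sigma_1\in(\sigma_0,1)$ with $A(1-\sigma_1)>\theta$. The Borel--Carath\'eodory theorem, applied to $\log\zeta$ in discs centred at $2+it$, gives
\[\frac{\zeta'}\zeta(\sigma+it)\ll(\log|t|)^\theta,\qquad\sigma_1\leq\sigma\leq2,\quad|t|\geq5.\]
Fix $0<\veps<1$ and a smooth function $0\leq w\leq1$, supported in $(1,2)$, with $\int w\geq1-\veps/3$. Its Mellin transform $\widetilde w$ decays rapidly on vertical lines. Let $\Lambda$ be the von Mangoldt function. By Mellin inversion and a shift of the contour to $\mre s=\sigma_1$,
\[\sum_n\Lambda(n)w(n/y)n^{-it}=\widetilde w(1-it)y^{1-it}+O\big(y^{\sigma_1}(\log T)^\theta\big),\qquad|t|\leq T.\]
For $y=(\log T)^A$ the error term is $o(y)$. The main term has modulus at most $\veps y/3$ when $|t|\geq t_0$, where $t_0$ depends only on $w$ and $\veps$. By the prime number theorem, the left-hand side differs from $(\log y)\sum_{y<\ell\leq2y}\ell^{-it}$ by at most $(\veps/3+o(1))y$, and there are $(1+o(1))y/\log y$ primes in this sum. Hence $E(P,T,\veps)\subset[-t_0,t_0]$ for large $T$.
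\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lemma~\ref{lem:zeta} with $\theta=1-\sigma_0$ shows that every $A>1$ is admissible. We let $A\to1$ in Theorem~\ref{thm:main} and use the upper bound in Theorem~\ref{thm:uncond}.
\end{proof}

\begin{rem}
The growth condition of Lemma~\ref{lem:zeta} always holds with $\theta=1$. This gives the ranges $A>2$ and $A>8$ mentioned in the introduction. Admissibility is much weaker than the conclusion reached in the proof of the lemma, since it allows an exceptional set of measure $T^{o(1)}$. The mean value theorem for Dirichlet polynomials, however, only bounds this measure by $T^{1/A+o(1)}$.
\end{rem}

\section{Rademacher random multiplicative functions}\label{sec:rad}
In the Rademacher model, multiplying the $n$th coefficient by $n^{i\tau}$ does not preserve the $L^p$ norm. We exploit this for a single small value of $\tau$, so no information about long segments of the flow is needed. The constant which appears is the one governing the projections onto Wiener chaos, studied by Larsson-Cohn \cite{LC02}.

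\begin{proof}[Proof of Theorem~\ref{thm:rad}]
The case $p=2$ is trivial. Since $R_N$ is self-adjoint and $(p-1)(p'-1)=1$ for the conjugate exponent $p'$, we may assume that $p>2$.

Bonami's inequality \cite{Bonami70} states that $\|g\|_p\leq(p-1)^{d/2}\|g\|_2$ if $g$ is a polynomial of degree at most $d$ in independent random signs. Since $\omega(n)\leq(1+o(1))\LL(N)$ for $n\leq N$ and $\|R_Nf\|_2\leq\|f\|_p$, the upper bound follows.

For the lower bound, let $y=\log N\log\log N$. Let $P$ be the set of primes in $(y,2y]$, with $m=\#P$ and product $Q$, and put $k=\lfloor\log N/\log(2y)\rfloor-2$. Then $k\sim\LL(N)$ and $k/m\to0$. Set $\tau=\pi/(2\log y)$, define $a,b>0$ by $ma^2=k$ and $mb^2=(p-1)k$, and consider
\[f=\prod_{\ell\in P}\big(1+a\ell^{i\tau}X(\ell)\big),\qquad\psi=\prod_{\ell\in P}\big(1+bX(\ell)\big).\]
For $\ell\in P$ we have $|\mre\ell^{i\tau}|\leq\tau\log2$. Taylor's formula therefore gives
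\[\EE|1+a\ell^{i\tau}X(\ell)|^p=(1+a^2)^{p/2}\big(1+O(a^2\tau^2)\big),\qquad\log\|1+bX(\ell)\|_{p'}=\frac{p'-1}2\,b^2+O(b^4).\]
It follows that
\begin{equation}\label{eq:radnorms}
\|f\|_p\|\psi\|_{p'}=e^{k+o(k)}.
\end{equation}

By Bertrand's postulate there are primes $d_0,d_1,\ldots$ with $2y<d_0\leq4y$ and $2d_j<d_{j+1}\leq4d_j$. None of them belongs to $P$, so $R_N(X(d_j)f)=X(d_j)R_{N/d_j}f$. Hence
\[\|R_{N/d_j}f\|_p\leq\|R_N\|_{L^p\to L^p}\|f\|_p.\]
At most $2\log N$ of the intervals $I_j=(N/d_{j+1},N/d_j]$ cover the positive integers up to $(2y)^k\leq N/d_0$. We choose one which contains at least $\binom mk/(2\log N)$ divisors of $Q$ with $k$ prime factors. On $I_j$ the argument of $n^{i\tau}$ varies by at most $\tau\log4=o(1)$. Thus, for large $N$,
\begin{align*}
2\|R_N\|_{L^p\to L^p}\|f\|_p\|\psi\|_{p'}
&\geq\big|\EE\big[\psi\,(R_{N/d_j}f-R_{N/d_{j+1}}f)\big]\big|\\
&=\Big|\sum_{n\in I_j,\ n\mid Q}(ab)^{\omega(n)}n^{i\tau}\Big|\geq\frac{(ab)^k}{4\log N}\binom mk.
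\end{align*}
Since $mab=k\sqrt{p-1}$, the last expression equals $(p-1)^{k/2}e^{k+o(k)}$ by \eqref{eq:stirling}. Comparing with \eqref{eq:radnorms} completes the proof.
\end{proof}

\end{document}
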